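# Which Fantastic Quantum Theories Are Local?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bell non-locality in the toy quantum theories $\mathrm{CP}^*[S\text{-Mat}]$, whose amplitudes lie in a commutative involutive semiring $S$. For every ring $S$, and for a class of semirings containing all the zerosumfree ones, we prove that three statements are equivalent: the theory is local in all multipartite scenarios; it satisfies the CHSH inequality on two qubits; and $S$ satisfies an explicit cubic condition. For arbitrary $S$, we determine when the theory has non-local correlations over an ordered field. We also characterise the semirings $R$ for which every $R$-probabilistic theory is local, replacing the known sufficient condition that $R$ be a field. As applications, we settle the open question of the locality of tropical quantum theory and classify the local theories over all semifields and all rings of integers of number fields.

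## 1 Introduction

Changing the scalars of quantum theory is a standard way to find out which of its features depend on which algebraic assumptions. Gogioso [10] put many of the resulting toy models on a common footing. Each commutative semiring $S$ with involution gives a theory $\mathrm{CP}^*[S\text{-Mat}]$, whose probabilities lie in the semiring $R$ of sums of norms $s^*s$. This theory is $R$-probabilistic in the sense of Gogioso and Scandolo [12], so it can be tested for non-locality in the framework of Abramsky and Brandenburger [1].

The outcome of that test has been known in special cases. Real and complex quantum theory are non-local. Relational quantum theory is local [2, 9]. If $R$ is a field, then every $R$-probabilistic theory is local [10, Theorem 2.3], by the negative-probability argument of Ref. [1]; see also Al-Safi and Short [3]. Tropical quantum theory was expected to be local, but the question was left open in [10, Section 10] and [11, Section 2.8.8]. In a related direction, Atserias and Kolaitis [4] study global consistency over positive monoids, without normalisation or quantum structure. To our knowledge, no necessary and sufficient criterion for locality has been given, either in terms of $R$ or in terms of $S$.

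In this work we give both. Every $R$-probabilistic theory is local exactly when $p+q=1$ forces $pq$ to have an additive inverse in $R$. The quantum question is finer, because the Born rule need not realise every no-signalling model. For a ring $S$, we show that $\mathrm{CP}^*[S\text{-Mat}]$ is local exactly when
$$abc+(abc)^*\in R\qquad\text{whenever}\qquad 1-4a^*a,\;\;1-4b^*b,\;\;1-4c^*c\;\in R .$$
If this fails, two qubits already violate the CHSH inequality. If it holds, we construct a local hidden variable model for any number of parties, measurements and outcomes, in any finite dimension.

**Synopsis.** Section 2 treats general $R$-probabilistic theories, and Section 3 states the classification for theories of wavefunctions. Sections 4 to 7 apply it to tropical semirings, fields, algebraic integers and rings with infinitesimals. The last family shows that the degree three in our criterion is sharp. Proofs are collected in Appendix A.

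## 2 Locality of $R$-probabilistic theories

Let $R$ be a commutative semiring. We write $r\le s$ if $r+t=s$ for some $t\in R$. This preorder is compatible with sums and products. The elements with an additive inverse, which we call **negatable**, form the set $V(R)=\{r\mid r\le 0\}$. It is an ideal and an abelian group. For negatable $v$, we write $s-v$ for $s+(-v)$.

Consider $N$ parties, with finite non-empty sets $M_k$ of measurement choices and $O_k$ of outcomes. A table $e(o|m)$, indexed by $o\in\prod_k O_k$ and $m\in\prod_k M_k$, is **no-signalling** if $\sum_{o_k}e(o|m)$ is independent of $m_k$ for each $k$. An **empirical model** is an $R$-valued no-signalling table with $\sum_o e(o|m)=1$. Every Bell-type measurement scenario in an $R$-probabilistic theory yields an empirical model [12].

A **global section** for a table $e$ is a function $d$ on assignments $\lambda=(\lambda_k:M_k\to O_k)_k$ such that
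$$e(o|m)=\sum_{\lambda\,:\,\lambda(m)=o}d(\lambda).$$
A model is **local** if it has an $R$-valued global section, and a theory is local if all of its models are. A mixture $\sum_i p_i\prod_k e^i_k(o_k|m_k)$ of products of $R$-distributions is always local, with global section
$$d(\lambda)=\sum_i p_i\prod_k\prod_{m_k\in M_k}e^i_k(\lambda_k(m_k)|m_k).$$

For two parties with binary choices and outcomes, every local model satisfies
$$e(11|00)\;\le\; e(10|01)+e(01|10)+e(11|11),\tag{2.1}$$
because each assignment counted on the left is also counted on the right. This is the CHSH inequality [7] in the subtraction-free form associated with Eberhard and Hardy [8, 13].

The following lemma is the signed-probability argument of Refs. [1, 3], carried out with integer coefficients.

**Lemma 2.1 (Negatable corrections).** *Let $e=e'+g$, where $e'$ is a local model and $g$ is a no-signalling table valued in $V(R)$. Then $e$ is local.*

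**Theorem 2.2 (Locality of all $R$-probabilistic theories).** *For a commutative semiring $R$, the following are equivalent:*

1. *every $R$-probabilistic theory is local;*
2. *every $R$-valued empirical model is local;*
3. *whenever $p,q\in R$ satisfy $p+q=1$, the product $pq$ is negatable in $R$.*

The third condition holds for all rings, which recovers [10, Theorem 2.3]. It also holds for some semirings that are not rings, such as $\mathbb N$.

## 3 Locality of theories of wavefunctions valued in involutive semirings

Let $S$ be a commutative semiring with involution. We write
$$|s|^2:=s^*s,\qquad \langle s\rangle:=s+s^*.$$
From now on, $R$ is the semiring of finite sums of norms $|s|^2$, the relation $r\le s$ means that $r+t=s$ for some $t\in R$, and $J:=V(R)$. Note that $J$ consists of the positive elements whose negatives are again positive. It can be much smaller than $V(S)$.

As in Ref. [10], the objects of $\mathrm{CP}^*[S\text{-Mat}]$ are free finite-dimensional semimodules equipped with a normalised self-adjoint idempotent CP map. Discarding is the trace. The idempotents only restrict the available states and measurements, so we may take them to be identities.

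Call a matrix **positive** if it is a finite sum of matrices $\psi\psi^\dagger$. A **state** is a positive matrix of trace $1$, and a **measurement** is a finite family of positive matrices summing to the identity. The empirical models of the theory are then exactly the tables
$$e(o|m)=\operatorname{Tr}\Big(\rho\,\bigotimes_{k=1}^N E^{k,m_k}_{o_k}\Big),\tag{3.1}$$
where $\rho$ is a state and each $(E^{k,m_k}_{o_k})_{o_k\in O_k}$ is a measurement. A **two-qubit model** has two parties, each with system $S^2$, two choices and two outcomes.

**Definition 3.1.** An element $c\in S$ is **small** if $c\in V(S)$ and $4|c|^2\le 1$. The semiring $S$ satisfies the **cubic condition** if $\langle abc\rangle\in R$ for all small $a,b,c$.

In $\mathbb C$, the small elements form the disc of radius $1/2$. In general, they contain the coherences of all measurements.

**Lemma 3.2.** *Every off-diagonal entry of every matrix in a measurement is small.*

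Conversely, small elements can be assembled into a Bell test.

**Lemma 3.3 (Two-qubit test).** *Let $S$ be any commutative involutive semiring. If all its two-qubit models satisfy (2.1), then $S$ satisfies the cubic condition, and $|z|^4\in J$ for every small $z$.*

Our main result says that nothing else obstructs locality over a ring. It also covers the following class of semirings.

**Definition 3.4.** We say that $S$ is **positively reduced** if every $c\in V(S)$ with $|c|^4\in J$ satisfies $\langle sc\rangle\in R$ for all $s\in S$.

This class contains every zerosumfree semiring, that is, every $S$ with $V(S)=0$. It also contains every sub-semiring of a commutative C\*-algebra that is closed under the involution, since there $|c|^4\in J$ forces $c=0$.

**Theorem 3.5 (Classification of local theories).** *Let $S$ be a commutative involutive semiring which is a ring or is positively reduced. The following are equivalent:*

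1. *$\mathrm{CP}^*[S\text{-Mat}]$ is local;*
2. *every two-qubit model satisfies (2.1);*
3. *$S$ satisfies the cubic condition.*

For rings, the proof replaces the state $\rho$ by an explicit separable state, independent of the measurements. A detailed-balance cancellation shows that all outcome probabilities of the two states agree modulo $J$. Lemma 2.1 then removes the remaining error.

There is also an exact criterion for arbitrary $S$ if we ask for non-locality with ordered probabilities. A **specialisation** of $S$ is an involution-preserving homomorphism $\varphi:S\to F[\sqrt{-1}]$, where $F$ is a real closed field and the involution on the target is conjugation. It sends $R$ into the non-negative elements $F^+$, so it sends each model $e$ to an $F^+$-valued model $\varphi(e)$.

**Theorem 3.6 (Non-locality over ordered fields).** *For any commutative involutive semiring $S$, the following are equivalent:*

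1. *$\varphi(e)$ is non-local over $F^+$ for some model $e$ of the theory and some specialisation $\varphi$;*
2. *$\varphi(e)$ violates (2.1) for some two-qubit model $e$ and some specialisation $\varphi$;*
3. *there is a small $z\in S$ such that $|z|^{2n}\notin J$ for all $n\geq1$.*

*When these hold, $\mathrm{CP}^*[S\text{-Mat}]$ is non-local.*

## 4 Tropical quantum theory

A semiring with idempotent addition is zerosumfree, because $x+y=0$ gives $x=x+x+y=x+y=0$. In a zerosumfree semiring the only small element is $0$, so Theorem 3.5 applies at once.

**Corollary 4.1.** *If $S$ is zerosumfree, then $\mathrm{CP}^*[S\text{-Mat}]$ is local. In particular, tropical quantum theory is local for every tropical semiring.*

Here every measurement is diagonal, and the hidden variable is a basis element. This is the hidden variable that Abramsky and Heunen [2] used for relational quantum theory.

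Locality in this case cannot be deduced from $R$ alone. In a non-trivial idempotent semiring, $p=q=1$ violates the third condition of Theorem 2.2, so other theories with the same tropical probabilities are non-local.

## 5 Field-valued quantum theory

Over a field, the cubic condition becomes the question of whether $-1$ is a sum of norms.

**Corollary 5.1.** *Let $S$ be a field, or a ring in which some integer $n\ge2$ is invertible. Then $\mathrm{CP}^*[S\text{-Mat}]$ is local if and only if $-1\in R$. The theory over a semifield is non-local if and only if the semifield is a field in which $-1$ is not a sum of norms.*

This accounts at once for the non-locality of real and complex quantum theory and for the locality of the hyperbolic, parity, finite-field and $p$-adic theories of Ref. [10]. It also shows that the theory over $\mathbb Z[1/n]$ is non-local for every $n\geq2$.

## 6 Algebraic-integer quantum theory

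Let $K$ be a number field with a possibly trivial involution, and let $\mathcal O_K$ be its ring of integers. No integer $n\geq 2$ is invertible in $\mathcal O_K$, and the answer takes a different form. Call an embedding $\sigma:K\to\mathbb C$ **compatible** if $\sigma(x^*)=\overline{\sigma(x)}$ for all $x$.

**Theorem 6.1 (Rings of integers).** *The theory $\mathrm{CP}^*[\mathcal O_K\text{-Mat}]$ is non-local if and only if some, but not all, embeddings of $K$ are compatible.*

Thus the theories over $\mathbb Z$ and $\mathbb Z[\sqrt2]$ with trivial involution are local, and so are those over cyclotomic integers with complex conjugation. The theory over $\mathbb Z[\sqrt[3]{2}]$ is non-local: its real embedding is compatible, while its two complex embeddings are not.

## 7 Infinitesimal quantum theory

Nilpotent amplitudes locate the threshold for non-locality precisely. Let $S_n:=\mathbb Z[\varepsilon]/(\varepsilon^n)$, with trivial involution.

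**Corollary 7.1.** *The theory $\mathrm{CP}^*[S_n\text{-Mat}]$ is local if and only if $n\le3$.*

The two cases on either side of the threshold show that a cubic condition is needed.

- Over $S_3$ the theory is local, although the small element $\varepsilon$ has $|\varepsilon|^2\notin J$. Moreover, $p=\varepsilon^2$ and $q=1-\varepsilon^2$ violate the third condition of Theorem 2.2, so non-local $R$-valued models exist. The Born rule realises none of them.
- Over $S_4$ the theory is non-local, although $|z|^4=0$ for every small $z$. By Theorem 3.6, no specialisation detects this non-locality.

The hypothesis on $S$ in Theorem 3.5 cannot simply be dropped.

**Lemma 7.2.** *The semiring $\{r_0+r_1\varepsilon+r_2\varepsilon^2\in\mathbb R[\varepsilon]/(\varepsilon^3)\mid r_0\ge0\}$, with trivial involution, satisfies the cubic condition, but its theory is non-local.*

## 8 Conclusions and Future Work

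We have given exact criteria for the locality of all $R$-probabilistic theories over a commutative semiring $R$, and for the locality of $\mathrm{CP}^*[S\text{-Mat}]$ over any ring or positively reduced semiring $S$. In the latter case, one family of two-qubit experiments decides every multipartite scenario. The classification includes all the amplitude semirings considered in Ref. [10].

**Future work.** We have not obtained an exact criterion for $R$-valued locality when $S$ is neither a ring nor positively reduced. For such $S$ the cubic condition is still necessary, and Theorem 3.6 still describes all non-locality visible over ordered fields. The undecided semirings are those satisfying the cubic condition, so that $|z|^4\in J$ for every small $z$. Lemma 7.2 shows that some of them are non-local.

## A Proofs

### Proof of Lemma 2.1

It suffices to find a $V(R)$-valued global section for $g$, since we can add it to a global section for $e'$.

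First consider one party. Fix a choice $m_0$ and an outcome $o_0$. Let $\lambda_0$ be the constant assignment with value $o_0$, and let $\lambda_{m,o}$ be $\lambda_0$ with its value at $m$ changed to $o$. Writing $[\lambda]$ for an indicator function, set
$$\Phi g:=\sum_{m,o}g(o|m)\big([\lambda_{m,o}]-[\lambda_0]\big)+\sum_o g(o|m_0)[\lambda_0].$$
Let $\mu$ send a function on assignments to its table of marginals. The difference $[\lambda_{m,o}]-[\lambda_0]$ has zero marginal at every choice other than $m$. Therefore
$$(\mu\Phi g)(o'|m')=g(o'|m')+\delta_{o',o_0}\Big(\sum_o g(o|m_0)-\sum_o g(o|m')\Big),$$
which equals $g(o'|m')$ when $g$ is no-signalling.

Both $\Phi$ and $\mu$ are integer matrices. For $N$ parties, let $\Phi_k$ and $\mu_k$ act on the indices of party $k$. Each $\mu_k\Phi_k$ fixes $g$, and operations on different parties commute. Hence $(\Phi_1\otimes\dots\otimes\Phi_N)g$ is the required global section. ∎

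### Proof of Theorem 2.2

**(3 ⇒ 2).** Let $e$ be a model with single-party marginals $e_k$, and let $\pi:=\prod_k e_k$, which is local. We suppress $m$ from the notation. Given $o\ne o'$, choose $k$ with $o_k\neq o'_k$, and put $p:=e_k(o_k)$ and $q:=\sum_{t\ne o_k}e_k(t)$. Then $p+q=1$, $e(o)\le p$ and $\pi(o')\le q$, so $e(o)\pi(o')\le pq\le0$. We may therefore define the $V(R)$-valued table
$$g(o):=\sum_{o'\ne o}\big(e(o)\pi(o')-e(o')\pi(o)\big).$$
Expanding $\pi(o)=\pi(o)\sum_{o'}e(o')$ gives $\pi(o)+g(o)=e(o)\sum_{o'}\pi(o')=e(o)$.

Write $\bar o$ for $o$ with its $k$-th entry deleted. In $\sum_{o_k}g(o)$, the terms with $\bar o'=\bar o$ cancel in pairs. What remains is
$$\sum_{\bar o'\ne\bar o}\big(e(\bar o)\pi(\bar o')-e(\bar o')\pi(\bar o)\big),$$
and these marginals do not depend on $m_k$. So $g$ is no-signalling, and Lemma 2.1 applies.

**(2 ⇒ 3).** Given $p+q=1$, mix a deterministic model with a Popescu–Rohrlich box [15]:
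$$e(o_1o_2|m_1m_2):=(p^2+q^2)\,\delta_{o_1,0}\,\delta_{o_2,0}+pq\,\delta_{o_1\oplus o_2,\,m_1m_2}.$$
This table is no-signalling, with total weight $(p+q)^2=1$. For it, (2.1) reads $pq\le0$.

**(2 ⇒ 1).** Bell-type measurement scenarios yield empirical models [12].

**(1 ⇒ 2).** We realise all models in a semiring version of boxworld [5]. Its objects are pairs $(W,u)$, with $W$ an $R$-semimodule and $u\in W$. A morphism $(W,u)\to(W',u')$ is any linear map $W'\to W$, and morphisms are added pointwise. The tensor product is $(W\otimes_RW',u\otimes u')$, with unit $(R,1)$. Discarding on $(W,u)$ is the map $R\to W$ sending $1$ to $u$.

By transposition, the objects $(R^X,\sum_x[x])$, for finite sets $X$, span a full monoidal subcategory equivalent to $R\text{-Mat}$, with the correct sums and discarding maps. So this is an $R$-probabilistic theory.

Given a model $e$, let $W_k$ be generated by symbols $[o|m]$, for $o\in O_k$ and $m\in M_k$, subject to the relations making $u_k:=\sum_o[o|m]$ independent of $m$. The linear map
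$$R^{O_k}\to W_k\otimes R^{M_k},\qquad [o]\mapsto\sum_m[o|m]\otimes[m],$$
is a normalised measurement process. By no-signalling, $\bigotimes_k[o_k|m_k]\mapsto e(o|m)$ defines a linear map $\bigotimes_kW_k\to R$, which is a normalised state. This scenario has empirical model $e$. ∎

### Proof of Lemma 3.2

Let $E$ belong to a measurement, and let $F$ be the sum of its other matrices. For $i\ne j$ and $c:=E_{ij}$, we have $c+F_{ij}=0$, so $c\in V(S)$. Put $\xi:=|i\rangle-2c^*|j\rangle$ and $\eta:=|i\rangle+2c^*|j\rangle$. Since $E$ and $F$ are positive, $R$ contains
$$\xi^\dagger E\xi+\eta^\dagger F\eta=(E_{ii}+F_{ii})-8|c|^2+4|c|^2(E_{jj}+F_{jj})=1-4|c|^2 .\qquad∎$$

### Proof of Lemma 3.3

**The test.** For $z\in V(S)$ with $u:=|z|^2\le1$, we have $1-u\in R$. Define
$$P_z:=\begin{pmatrix}u&(1-u)z^*\\(1-u)z&1-u\end{pmatrix},\qquad \bar P_z:=\begin{pmatrix}1-u&-(1-u)z^*\\-(1-u)z&u\end{pmatrix}.$$
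These matrices have trace $1$ and sum to the identity. They are positive, because
$$P_z=\xi\xi^\dagger+u(1-u)|1\rangle\langle1|,\qquad \bar P_z=\eta\eta^\dagger+u(1-u)|0\rangle\langle0|,$$
where $\xi=(z^*,1-u)^T$ and $\eta=(1-u,-z)^T$.

Take $a,b\in V(S)$ with $u:=|a|^2\le1$ and $v:=|b|^2\le1$. For choice $0$, both parties measure in the standard basis. For choice $1$, they use $P_a$ and $P_b$ respectively for outcome $1$, and $\bar P_a$ and $\bar P_b$ for outcome $0$. Let the state be supported on $|00\rangle,|11\rangle$, with matrix $\begin{pmatrix}1-w&\gamma\\\gamma^*&w\end{pmatrix}$ there. Then
$$e(11|00)=w,\qquad e(10|01)=wv,\qquad e(01|10)=wu,$$
$$e(11|11)=(1-w)uv+w(1-u)(1-v)+(1-u)(1-v)\langle ab\gamma\rangle .$$
So (2.1) reads
$$w\le w+\Delta,\qquad\text{where}\quad\Delta:=uv+(1-u)(1-v)\langle ab\gamma\rangle.\tag{A.1}$$

For $c\in V(S)$ with $|c|^2\le1$, we can use the state $\bar P_{-c^*}$, which has $w=|c|^2$ and $\gamma=(1-w)c$. This $w$ lies in $V(S)$ and can be cancelled. The hypothesis therefore gives
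$$\Delta=uv+(1-u)(1-v)(1-w)\langle abc\rangle\in R.\tag{A.2}$$

**Fourth powers.** Let $z$ be small, and put $u:=|z|^2$ and $r:=1-4u\in R$. Taking $a=b=z$ and $c=-(z^*)^2$ gives $\Delta=u^2\big(1-2(1-u)^2(1-u^2)\big)$. Now
$$256(1-u)^2(1-u^2)=(3+r)^2\big(15+r(1+4u)\big)=135+r'$$
for some $r'\in R$. Hence
$$128\,\Delta+u^2(7+r')=0.\tag{A.3}$$
Since $\Delta\in R$, we conclude that $u^2=|z|^4\in J$.

**Triple products.** Let $a,b,c$ be small, with norms $u,v,w$. By the previous step $u^2,v^2,w^2\in J$. Since $2uv+|u-v|^2=u^2+v^2$, also $uv\in J$.

Subtract $uv$ from (A.2) and multiply by $(1+u)(1+v)(1+w)\in R$. This gives
$$(1+t)\langle abc\rangle\in R,\qquad\text{where}\quad 1+t=(1-u^2)(1-v^2)(1-w^2)\ \text{ and }\ t\in J.$$
For any $s\in S$, multiplying $|1+s|^2=1+\langle s\rangle+|s|^2$ by $t$ shows that $t\langle s\rangle\in J$. Therefore $\langle abc\rangle\in R$. ∎

### Proof of Theorem 3.5

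Local models satisfy (2.1), and Lemma 3.3 gives (2 ⇒ 3). We assume the cubic condition and prove that every model (3.1) is local.

Let $I=\prod_kI_k$ index the product basis, and order it arbitrarily. Put $p_i:=\rho_{ii}$, so that $\sum_ip_i=1$. For fixed $o$ and $m$, abbreviate $E^k:=E^{k,m_k}_{o_k}$ and $D_k(i):=E^k_{i_ki_k}$. Then
$$e(o|m)=\sum_{i}p_i\prod_kD_k(i)+\sum_{i<j}\Big\langle\rho_{ij}\prod_kE^k_{j_ki_k}\Big\rangle.\tag{A.4}$$
The first sum is a mixture of products of distributions, so it is a local model. The second is a no-signalling table, because each measurement sums to the identity.

**Positively reduced semirings.** If $z$ is small, then so are $z^*$ and $-|z|^2$. The cubic condition for these three elements gives $-2|z|^4\in R$, so $|z|^4\in J$. Applying Definition 3.4 to $z$ and $-z$ gives $\langle sz\rangle\in J$ for all $s\in S$. By Lemma 3.2, every term in the second sum of (A.4) has this form. Lemma 2.1 finishes this case.

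**Rings.** From now on $S$ is a ring. The subring $A:=R-R$ contains every $\langle s\rangle=|1+s|^2-1-|s|^2$, and $J$ is an ideal of $A$.

*Step 1: negatable terms.* Call $s$ a contraction if $|s|^2\le1$. Small elements and diagonal entries of measurements are contractions. A small element multiplied by a contraction is small.

Let $\mathfrak m^n$ be the additive group generated by products of $n$ small elements, and put $\mathfrak m:=\mathfrak m^1$. Each $\mathfrak m^n$ is closed under the involution and under multiplication by contractions. In particular, $\mathfrak m^{n+1}\subseteq\mathfrak m^n$. We claim that
$$\langle z\rangle\in J\quad(z\in\mathfrak m^3),\qquad\qquad |z|^2\in J\quad(z\in\mathfrak m^2).\tag{A.5}$$
The first statement is the cubic condition applied to $\pm a,b,c$. For the second, $|z|^2\in\mathfrak m^4\subseteq\mathfrak m^3$, so $|z|^2\le2|z|^2=\big\langle|z|^2\big\rangle\le0$.

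Let $G\subseteq A$ be the additive group generated by the norms of elements of $\mathfrak m$. By (A.5), the product of any two elements of $G$ lies in $J$. For $z,z'\in\mathfrak m$, we also have
$$\langle zz'\rangle=|z+z'^*|^2-|z|^2-|z'|^2\in G.$$

*Step 2: entries of the state.* Write $\rho=\sum_\psi\psi\psi^\dagger$, and call each $\psi_i$ and $\psi_i^*$ an amplitude at $i$. Amplitudes are contractions. If $x$ and $y$ are amplitudes at distinct indices, then $|x|^2+|y|^2\le1$, and hence
$$4|xy|^2=(|x|^2+|y|^2)^2-(|x|^2-|y|^2)^2\le1.$$
So $xy$ is small. For pairwise distinct $i,j,h$, it follows that
$$\rho_{ij}\in\mathfrak m,\qquad p_ip_j\in G,\qquad p_h\rho_{ij}\in\mathfrak m^2,\qquad p_ip_jp_h\in J.\tag{A.6}$$

The first two statements are immediate, and need only $i\neq j$. For the third, $p_h\rho_{ij}$ is a sum of products $(\phi_h\psi_i)(\phi_h^*\psi_j^*)$ of two small elements.

For the fourth, $p_ip_jp_h$ is a sum of norms $|xyz|^2$, with $x,y,z$ amplitudes at $i,j,h$ respectively. Expand
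$$xyz=\sum_{\psi}\sum_{f\in I}xyz\,\psi_f\psi_f^*.$$
In each term, at least two of $i,j,h$ differ from $f$. Pair the corresponding two amplitudes with $\psi_f$ and $\psi_f^*$. This shows that $xyz\in\mathfrak m^2$, and (A.5) applies.

*Step 3: a separable state.* For $i\in I$, let $L_k(i)$ be the set of indices that agree with $i$ outside coordinate $k$. We call it a $k$-line and identify it with $I_k$. Let $\rho|_{L}$ denote the principal submatrix of $\rho$ on $L$, and define
$$\tau^{k,i}:=\rho|_{L_k(i)}+\Big(\sum_{h\notin L_k(i)}p_h\Big)|i_k\rangle\langle i_k|,\qquad\qquad \rho':=\sum_ip_i\bigotimes_k\tau^{k,i}.$$
Each $\tau^{k,i}$ is positive with trace $1$. Performing the same measurements on $\rho'$ therefore gives a local model $e'$. We have
$$\operatorname{Tr}(\tau^{k,i}E^k)=D_k(i)+C_k(i)+Q_k(i),$$
where
$$C_k(i):=\sum_{j\in L_k(i)\setminus\{i\}}p_j\big(D_k(j)-D_k(i)\big),\qquad Q_k(i):=\sum_{\substack{j,j'\in L_k(i)\\ j<j'}}\big\langle\rho_{jj'}E^k_{j'_kj_k}\big\rangle .$$
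All these terms lie in $A$. By Lemma 3.2 and Steps 1 and 2, $Q_k(i)\in G$.

*Step 4: comparison modulo $J$.* Expand the product in
$$e'(o|m)=\sum_ip_i\prod_k\big(D_k(i)+C_k(i)+Q_k(i)\big).$$
Every term with at least two factors of type $C$ or $Q$ lies in $J$. Indeed, for $k\ne l$:

- $p_iC_k(i)C_l(i)$ is an $A$-linear combination of products $p_ip_jp_h$ with $i,j,h$ distinct, since $L_k(i)\cap L_l(i)=\{i\}$;
- $p_iC_k(i)Q_l(i)$ is an $A$-linear combination of products of $p_ip_j\in G$ with $Q_l(i)\in G$;
- $Q_k(i)Q_l(i)$ is a product of two elements of $G$.

Next, fix a $k$-line $L$. Both $Q_k$ and $\prod_{l\ne k}D_l$ are constant on $L$, and we write $Q_k(L)$ and $D_{-k}(L)$ for their values. Exchanging $i$ and $j$ gives the detailed-balance cancellation
$$\sum_{i\in L}p_iC_k(i)=\sum_{i,j\in L}p_ip_j\big(D_k(j)-D_k(i)\big)=0.$$
For $h\notin L$, (A.5) and (A.6) give $p_hQ_k(L)\in J$. Hence
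$$\sum_{i\in L}p_iQ_k(i)=Q_k(L)-\sum_{h\notin L}p_hQ_k(L)\equiv Q_k(L)\pmod J.$$
Altogether,
$$e'(o|m)\equiv\sum_ip_i\prod_kD_k(i)+\sum_k\ \sum_{k\text{-lines }L}Q_k(L)\,D_{-k}(L)\pmod J.\tag{A.7}$$

Now return to (A.4). The pairs $i<j$ that differ in exactly one coordinate contribute exactly the second sum in (A.7). For a pair differing in at least two coordinates, the product inside the bracket consists of $\rho_{ij}\in\mathfrak m$, two small measurement entries, and further contractions. Its contribution lies in $J$ by (A.5).

Thus $e-e'$ is valued in $J$. It is no-signalling because $e$ and $e'$ are, so $e$ is local by Lemma 2.1. ∎

### Proof of Theorem 3.6

The implication (2 ⇒ 1) is immediate. The final assertion holds because $\varphi$ sends global sections to global sections.

**(1 ⇒ 3).** Suppose that every small $z$ has some power $|z|^{2n}$ in $J$. Any specialisation sends $J$ to $0$, and so it sends every small element to $0$. By Lemma 3.2, it annihilates the second sum in (A.4). Hence $\varphi(e)$ is local.

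**(3 ⇒ 2).** Put $u:=|z|^2$. Since $u\in V(S)$, the localisation $S':=S[u^{-1}]$ is a ring, and the involution extends to it.

The element $-1$ is not a sum of norms in $S'$. Otherwise, clearing denominators would give
$$u^l\Big(u^{2n}+\sum_j|s_j|^2\Big)=0$$
in $S$ for some $l,n\ge1$, and so $u^{l+2n}\in J$.

Let $T:=S'\otimes_{\mathbb Z}\mathbb Q(\sqrt{-1})$, with conjugation on the second factor. Suppose that $-1=\sum_j|x_j+\sqrt{-1}\,y_j|^2$ in $T$, with $x_j,y_j\in S'\otimes\mathbb Q$. Comparing components gives $-1=\sum_j(|x_j|^2+|y_j|^2)$. Clearing denominators gives $n+r=0$ in $S'$, with $n\geq1$ an integer and $r$ a sum of norms. Then $-1=(n-1)+r$, a contradiction.

In particular, $-1$ is not a sum of squares in the self-adjoint subring $T_0$ of $T$. Any commutative ring with this property has a homomorphism to a real closed field $F$ [6, Theorem 4.3.7]. Since $T=T_0\oplus\sqrt{-1}\,T_0$, such a homomorphism extends to $T$ and yields a specialisation $\varphi$ of $S$.

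As $u$ is invertible in $T$, we have $\varphi(u)\ne0$. Identity (A.3) now gives $\varphi(\Delta)<0$, so the corresponding two-qubit model violates (2.1) after specialisation. ∎

### Proof of Corollary 5.1

If $-1\in R$, then $R$ is a ring and Theorem 2.2 gives locality.

If an integer $n\ge2$ is invertible, then $1/n$ is small, since $1-4/n^2=(n^2-4)|1/n|^2$. By Lemma 3.3, locality implies $n^{-4}\in J$, and hence $-1\in R$. This covers fields of characteristic zero. In characteristic $p>0$, we always have $-1=p-1\in R$.

Finally, a semifield with a non-zero negatable element $v$ is a field, because $1=vv^{-1}$ is negatable. Every other semifield is zerosumfree and is covered by Corollary 4.1. ∎

### Proof of Theorem 6.1

Let $K_0$ be the fixed field of the involution. We first prove the following claim.

> If $f\in K_0$ and $\sigma(f)>0$ for every compatible $\sigma$, then $kf\in R$ for some integer $k\ge1$.

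The set $T$ of sums of norms in $K$ is closed under sums and products and contains all squares of $K_0$. If $-1\in T$, then $T=K_0$, since every element is a difference of two squares. Otherwise, by Artin–Schreier theory [6, Chapter 1], $T$ is the intersection of the positive cones of the orderings of $K_0$ that contain it.

Each such ordering comes from a real embedding $\sigma_0$ of $K_0$. If $K=K_0$, this embedding is compatible. If $K=K_0(\sqrt d)\neq K_0$, then $-d=|\sqrt d|^2\in T$, so $\sigma_0(d)<0$ and $\sigma_0$ extends to a compatible embedding. In all cases $f\in T$, and clearing denominators proves the claim.

**No embedding is compatible.** The claim applies to $f=-1$, giving $-k\in R$. So $-1\in R$, and the theory is local by Theorem 2.2.

**All embeddings are compatible.** A small $z$ has $|\sigma(z)|\le1/2$ for every $\sigma$. Its field norm is then an integer of absolute value less than $1$, so $z=0$. The theory is local by Theorem 3.5.

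**Some but not all embeddings are compatible.** Compatibility is preserved by complex conjugation of embeddings, so it is a property of archimedean places. By Dirichlet's unit theorem [14], the logarithms of the units form a full lattice in the trace-zero hyperplane. Hence some unit has absolute value less than $1$ at all archimedean places except one prescribed incompatible place.

Taking a power, we obtain a unit $z$ such that $y:=z^*z$ satisfies $0<\sigma(y)<1/2$ for all compatible $\sigma$. The claim gives $2ky\le k$ for some $k\geq1$. By induction, $2^nky^n\le k$ for all $n$.

Choose $n$ with $2^n\ge4k$, and put $t:=4ky^n$. Then $kt\le k$, so $t^2=4y^n(kt)\le t$. Consequently
$$1-t=(1-t)^2+(t-t^2)\in R,$$
and $4y^n\le t\le1$. Thus $z^n$ is small. A compatible embedding sends $J$ to $0$ but does not annihilate $|z^n|^4$. By Lemma 3.3, the theory is non-local. ∎

### Proof of Corollary 7.1

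The constant term $z_0\in\mathbb Z$ of a small element satisfies $4z_0^2\le1$ in $\mathbb Z$. So every small element is a multiple of $\varepsilon$, and the cubic condition holds for $n\le3$.

The element $\varepsilon$ is itself small. Indeed, $t:=4\varepsilon^2\in R$ satisfies $t^n=0$, so
$$1-t=(1-t)^2(1+t+\dots+t^{n-1})\in R.$$
For $n\ge4$, consider a sum of squares whose constant and $\varepsilon^2$ coefficients vanish. Each element being squared must have zero constant term, and then zero linear term. The sum is therefore a multiple of $\varepsilon^4$. It follows that $\langle\varepsilon\cdot\varepsilon\cdot(-\varepsilon)\rangle=-2\varepsilon^3\notin R$, so the cubic condition fails. Theorem 3.5 gives both conclusions. ∎

### Proof of Lemma 7.2

Here $V(S)$ consists of the multiples of $\varepsilon$. Every product of three small elements vanishes, so the cubic condition holds.

Now use the test (A.1) with $a=\varepsilon$, $b=-\varepsilon$ and the Bell state, for which $w=\gamma=1/2$. This is allowed because $1-\varepsilon^2=(1-\varepsilon^2/2)^2\in R$. We obtain $\Delta=-\varepsilon^2$.

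Addition in $S$ is cancellative, so (2.1) would require $-\varepsilon^2\in R$. But a sum of squares with zero constant term has a non-negative $\varepsilon^2$ coefficient. Hence (2.1) fails. ∎
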